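\documentclass[10pt,leqno,oneside]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Su}{{\mathcal S}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ep}{\hspace{\stretch{1}}$\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The sharp Bishop--Gromov inequality for stable minimal surfaces and applications.}

\vspace{0.7cm}
\begin{minipage}{10.5cm}
\begin{center}{\bf\Large Abstract}\end{center}
We find the optimal bound for the ratio of the areas of two concentric balls on a stable minimal surface in a three-manifold with scalar curvature $R\geq R_0$, for all radii and all $R_0\in\mathbb R$. When $R_0=0$ it gives $A(r)/r^2\geq (4/\pi^2)A(L)/L^2$ for $r<L$, and $4/\pi^2$ cannot be improved. The result holds for surfaces with $-\Delta+\beta\kappa$ bounded below exactly in the range $\beta>1/2$. It rests on an extension of the inequality of Castillon and Reiris from radial to semiconvex test functions. We also obtain optimal rates of area growth and of non-collapse, and sharp isoperimetric inequalities.
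\end{minipage}
\end{center}

\tableofcontents

\section{Introduction.}

A stable minimal surface in a three-manifold with $R\geq R_0$ has no pointwise lower curvature bound, but it behaves in many ways as if it had one. The usual way to see this is to put a function of a distance into the stability inequality. The method goes back to Pogorelov \cite{Po}, Gromov--Lawson \cite{GL} and Colding--Minicozzi \cite{CM}, and was carried past the cut locus by Castillon \cite{Ca} (see also \cite{BC}). Reiris \cite{Re} applied it to the distance from a family of curves. For $R_0=0$ he deduced that the areas of concentric balls satisfy $A(r)\geq\frac1{72}(r/L)^2A(L)$, and that non-compact surfaces have $A(r)\geq cr^{1/8}$. For $R_0<0$ he obtained a comparison of small balls and non-collapse at a finite distance. Xu \cite{Xu} later proved isoperimetric inequalities and two-sided area bounds, with non-optimal constants, for closed surfaces with $-\Delta+\beta\kappa\geq0$. Absolute upper bounds for the area are given in \cite{MSW}. In higher dimensions Antonelli and Xu \cite{AX} proved a sharp bound for the total volume under a spectral Ricci bound; see also the recent preprint \cite{HW}, which we have not compared in detail with the present work. To our knowledge the optimal relative comparison of balls on a stable surface was not known. We determine it here.

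A single radial function does not suffice for our argument. The complement of a ball can have many components of different depths, and each needs its own test function. In Section \ref{s21} we therefore extend the main inequality of \cite{Re} to all semiconvex functions, a class closed under maxima (Theorem \ref{T1}). Its proof needs no information on cut loci and is given in the last section. In Sections \ref{s22} and \ref{s23} we prove the main result, Theorem \ref{T2}: an area comparison that is optimal for every pair of radii, every $R_0$ and every $\beta>1/2$, with no assumption on the topology. For $\beta\leq1/2$ and $R_0=0$ no such comparison exists.

Section \ref{s3} contains the applications, which we describe here for minimal surfaces. In Section \ref{s31} the constant $1/72$ is replaced by $4/\pi^2$ and the exponent $1/8$ by $2/3$. In Section \ref{s32} we find the exact exponential rate of collapse when $R_0<0$. In Section \ref{s33} we show that a curve of length $l$ dividing a stable sphere into areas $A_1,A_2$ satisfies $l^2\geq\max\{\diam^{-2},R_0/6\}A_1A_2$ when $R_0\geq0$. In Section \ref{s34} we show that a stable plane with $R_0=0$ and asymptotic area ratio $\theta$ satisfies $l^2\geq4\pi(1-\sqrt{1-\theta})A$. All of these are optimal. We also get $\lambda_1\geq2/\diam^2$ on stable spheres; the best constant in this last bound remains undetermined.

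\subsection{Notation.}

$\Su$ is a complete connected smooth Riemannian surface without boundary, $\kappa$ is its Gaussian curvature, $B(o,r)$ is the open ball, and $A(\cdot)$ denotes area. We write $A(r)=A(B(o,r))$ when the center is clear. We call $\Su$ {\it stable} if
\begin{equation}\label{S}
\int_\Su|\nabla f|^2+\beta\kappa f^2\,dA\geq\lambda\int_\Su f^2\,dA,\qquad\lambda=\frac{\beta R_0}2,
\end{equation}
for all compactly supported Lipschitz $f$. A two-sided stable minimal surface in a three-manifold with $R\geq R_0$ satisfies (\ref{S}) with $\beta=1$. Conversely, if (\ref{S}) holds with $\beta=1$, there is $u>0$ with $\Delta u\leq(\kappa-R_0/2)u$ \cite{FCS}. Then $\Su\times S^1$, warped by $u$, has $R\geq R_0$, and its slices are totally geodesic and stable. So all our examples with $\beta=1$ are stable minimal surfaces.

Unless otherwise stated $\beta>1/2$, and we put
\[
p=2-\frac1\beta,\qquad q=\frac2p,\qquad k=\frac{\lambda}{4\beta-1}=\frac{R_0}{2(p+2)}.
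\]
For minimal surfaces $p=1$, $q=2$ and $k=R_0/6$. Let $\sn$ be the solution of $y''+ky=0$, $y(0)=0$, $y'(0)=1$. If $k>0$ we keep it constant for $|t|\geq\pi/(2\sqrt k)$, so that $\sn$ is always odd and non-decreasing.

A function is {\it semiconvex} if in local charts it is the sum of a convex and a smooth function. It then has a Hessian almost everywhere \cite[Ch.~6]{EG}. Moreover $\nabla^2f=0$ a.e.\ on $\{\nabla f=0\}$, and two such functions have the same gradient and Hessian a.e.\ on the set where they agree. We write $f_{\nu\nu}=\nabla^2f(\nabla f,\nabla f)/|\nabla f|^2$, with $f_{\nu\nu}=0$ where $\nabla f=0$.

\section{The main inequality.}

\subsection{Using the stability inequality with non-radial functions.}\label{s21}

\begin{Theorem}\label{T1}
Let $\Su$ be any surface as above, stable or not. Let $f\geq0$ be semiconvex, compactly supported, and zero at some point. Let $n(t)$ be a measurable upper bound for the number of simply connected components of $\{f>t\}$. Then
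\begin{equation}\label{main}
\int_\Su\kappa f^2\,dA\leq4\pi\int_0^\infty t\,n(t)\,dt-2\int_\Su|\nabla f|^2+ff_{\nu\nu}\,dA.
\end{equation}
\end{Theorem}

Define
\[
\D f=|\nabla f|^2+qff_{\nu\nu}+(1+q)kf^2,
\]
and $\D U=U'^2+qUU''+(1+q)kU^2$ for functions of one variable. Combining (\ref{S}) and (\ref{main}) we find that
\begin{equation}\label{key}
\int_\Su\D f\,dA\leq0\quad\text{if no set $\{f>t\}$, $t>0$, has a simply connected component.}
\end{equation}

We will use two standard facts about the distance $\rho$ to a closed set $E$. First, let $W$ be Lipschitz and non-increasing, with $W'(0)=0$ and $W''\geq-C$ as a distribution. Then $W(\rho)=\sup_{y\in E}W(\dist(\cdot,y))$ is semiconvex, because $|W'(\rho)|\leq C\rho$ and the Hessian of $\dist(\cdot,y)$ is locally at most $C'/\dist(\cdot,y)$. Second, off $E$ we have $|\nabla\rho|=1$ and $\rho_{\nu\nu}=0$ a.e. Hence $\D(W(\rho))=(\D W)(\rho)$ a.e.\ off $E$ when $W$ is piecewise smooth.

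Theorem \ref{T1} contains the radial inequalities. In \cite[Theorem 1]{Re}, $f=(1-\rho/L)_+$, where $\rho$ is the distance to $j$ boundary curves of total length $l$, and $L\leq\max\rho$. Close the boundary with discs, set $f=1$ on the discs attached to these curves, and round off the corner at $\rho=0$. Then $n\leq j$, the corner contributes $2l/L$, and the $j$ discs have total curvature $2\pi j-l'$, where $l'$ is the inward variation of length. So (\ref{main}) becomes the inequality $\int|\nabla f|^2+\kappa f^2\leq2l/L+l'-A/L^2$ of that paper. In the same way we recover from (\ref{main}) the inequality of \cite{Po,Ca},
\begin{equation}\label{pog}
\int_\Su\kappa F^2\,dA\leq2\pi-\frac{2A(r)}{r^2},\qquad F=\Big(1-\frac{\dist(o,\cdot)}r\Big)_+,\quad r\leq\sup\dist(o,\cdot).
\end{equation}

\subsection{The optimal comparison of areas.}\label{s22}

For $\alpha,x>0$ we define a profile $U=U_{\alpha,x}$. On $[0,x]$ put $U(t)=\sn(x-t)$. There $\D U=1$, except where $\sn$ is kept constant, in which case $\D U=1+q$. For $t<0$ continue $U$ as the solution of
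\[
\D U=-\alpha
\]
with the same value and derivative at $t=0$. The quantity $U^p(U'^2+kU^2+\alpha)$ is constant along this solution. Thus, with $b=\sn x$,
\begin{equation}\label{first}
U'^2=1-kU^2+(1+\alpha)\big((b/U)^p-1\big),\qquad U''=-kU-\tfrac p2(1+\alpha)b^pU^{-p-1}.
\end{equation}
The solution exists until it reaches zero. Let $-\Lambda(\alpha,x)$ be the point where it does so, with $\Lambda=\infty$ if it stays positive.

\begin{Definition}
Let $0<r<L$. A number $\alpha>0$ is admissible if $\Lambda(\alpha,x)\leq r$ for all $x\in(0,L-r]$. We denote by $\alpha(r,L)$ the infimum of the admissible numbers.
\end{Definition}

\begin{Theorem}\label{T2}
Let $\beta>1/2$, $R_0\in\mathbb R$ and $0<r<L$.
\begin{enumerate}
\item If (\ref{S}) holds for all $f$ supported in $B(o,L)$, then
\[
A(B(o,L))\leq\big(1+\alpha(r,L)\big)\,A(B(o,r)).
\]
\item The constant is optimal. For every $0<\alpha<\alpha(r,L)$ there is a smooth stable sphere with a point $o$ at which $A(L)>(1+\alpha)A(r)$.
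\item If instead $0<\beta\leq1/2$ and $R_0=0$, then $A(L)/A(r)$ is unbounded among stable spheres.
\end{enumerate}
\end{Theorem}

The constant is computed for $R_0=0$ in Section \ref{s31}. In general it is finite:

\begin{Lemma}\label{L1}
There is $M=M(\beta)$ such that $1+\alpha(r,L)\leq M\big(1+(|k|+r^{-2})\sn^2(L-r)\big)$.
\end{Lemma}

\pf Let $1+\alpha$ equal the right hand side, and let $x\leq L-r$. Put $\gamma=(1+\alpha)/b^2$, so that $\gamma\geq M(b^{-2}+|k|+r^{-2})$. By (\ref{first}), $Y(s)=U(-s/\sqrt\gamma)/b$ satisfies
\[
Y''=-(k/\gamma)Y-\tfrac p2Y^{-p-1},\qquad Y(0)=1,\qquad0\leq Y'(0)\leq M^{-1/2}.
\]
If $M$ is large, $Y$ comes back to $1$ before $s=1$. Below $1$ we have $Y'^2\geq Y^{-p}-1$, so $Y$ vanishes after a further time at most $J_0=\int_0^1(Y^{-p}-1)^{-1/2}dY$. Hence $\Lambda\leq(1+J_0)/\sqrt\gamma\leq r$ once $M\geq(1+J_0)^2$.\ep

\noindent{\bf Proof of item 1 of Theorem \ref{T2}:} Fix an admissible $\alpha$ and put $d=\dist(o,\cdot)$. We build a function to which (\ref{key}) applies, with $\D f\geq1$ on essentially all of $B(o,L)\setminus B(o,r)$ and $\D f\geq-\alpha$ elsewhere.

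\medskip
\noindent{\it Step 1: the profiles.} For $x\leq L-r$ write $U_x=U_{\alpha,x}$, extended by zero outside $(-\Lambda,x)$. Followed backwards from $t=0$, $U_x$ rises to its maximum $H_x$ at a first critical point $-\sigma_x\leq0$. It is symmetric about that point on $[-2\sigma_x,0]$, and by (\ref{first}) it then falls monotonically to zero. Put
\[
s_x=r-\sigma_x\in(0,r],\qquad W^\pm(\rho)=U_x(-\sigma_x\pm\rho)\quad(\rho\geq0).
\]
Both functions are non-increasing, start at $H_x$, and have zero derivative at $0$. Admissibility says that $W^-(s_x)=0$. Moreover
\begin{equation}\label{asym}
W^-\leq W^+.
\end{equation}
Indeed the two agree until they reach the value $b$. Below $b$, and while they are positive, $(W^{-\prime})^2>1-k(W^-)^2$ and $(W^{+\prime})^2\leq1-k(W^+)^2$.

\medskip
\noindent{\it Step 2: one component.} For a component $\Omega$ of $\{d>s_x\}$ define
\[
f_{x,\Omega}=W^+(d-s_x)=U_x(d-r)\ \text{ on }\Omega,\qquad f_{x,\Omega}=W^-(\dist(\cdot,\Omega))\ \text{ off }\Omega.
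\]
The set $\partial\Omega$ is a compact subset of $\{d=s_x\}$, and $d-s_x=\dist(\cdot,\Su\setminus\Omega)$ on $\Omega$. The function $f=f_{x,\Omega}$ has the following properties.
\begin{enumerate}
\item[(a)] $f(o)=0$, because $\dist(o,\Omega)\geq s_x$.
\item[(b)] $f\leq U_x(d-r)$ on $\{d\geq r\}$. For if $y\notin\Omega$ and $d(y)\geq r$, then $\dist(y,\Omega)\geq d(y)-s_x$, and (\ref{asym}) applies. In particular $f=0$ outside $B(o,L)$.
\item[(c)] Almost everywhere $\D f\geq-\alpha$ and $f_{\nu\nu}\leq|k|f$, and a.e.\ on $\Omega\cap\{r<d<r+x\}$ we have $\D f\geq1$. This follows from the definition of $U_x$ and (\ref{first}).
\item[(d)] $f=H_x$ on $\partial\Omega$, and every component of $\{f>t\}$ meets $\partial\Omega$. This is because $f$ does not decrease along a shortest path to $\partial\Omega$.
\item[(e)] $(f-\delta)_+$ is semiconvex for every $\delta>0$. With $W^\pm_\delta=(W^\pm-\delta)_+$, it equals
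$W^+_\delta(\dist(\cdot,\Su\setminus\Omega))+W^-_\delta(\dist(\cdot,\Omega))-W_\delta^+(0)$.
\end{enumerate}

\noindent{\it Step 3: choosing the components.} Fix $r'\in(r,L)$. Let $T_0=\{r'\leq d\leq L\}$ and $F_0=0$. Suppose that $F_{j-1}\geq0$ and a non-empty compact set $T_{j-1}$ have been defined. Let $x_j$ be the least number such that
\begin{equation}\label{obst}
F_{j-1}\leq\sn(r+x_j-d)\quad\text{on }T_{j-1}.
\end{equation}
By minimality, equality holds at some point $y_j\in T_{j-1}$. Let $\Omega_j$ be the component of $\{d>s_{x_j}\}$ containing $y_j$, and put
\[
f_j=f_{x_j,\Omega_j},\qquad F_j=\max\{F_{j-1},f_j\},\qquad T_j=T_{j-1}\setminus\Omega_j.
\]
For $j=1$ the number $L-r$ satisfies (\ref{obst}). By (b) and (\ref{obst}), $F_j\leq\sn(r+x_j-d)$ on $T_{j-1}$. So the next step is well defined, and
\[
L-r\geq x_1\geq x_2\geq\dots\geq r'-r.
\]
Each $\Omega_j$ contains the component of $\{d>r\}$ through $y_j$, and finitely many components of $\{d>r\}$ cover $T_0$. Hence $T_m=\emptyset$ for some $m$. Let $f=F_m$.

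The sets $E_j=T_{j-1}\cap\Omega_j$ partition $T_0$. We claim that
\begin{equation}\label{onE}
f=f_j=\sn(r+x_j-d)\quad\text{on }E_j.
\end{equation}
The functions $f_i$ with $i<j$ lie below the right hand side by (\ref{obst}). Those with $i>j$ do so by (b), since $x_i\leq x_j$. This proves (\ref{onE}). As metric circles have zero area, (c) and (\ref{onE}) give
\begin{equation}\label{Df}
\D f\geq-\alpha\ \text{ a.e.},\qquad f>0\text{ and }\D f\geq1\ \text{ a.e.\ on }T_0.
\end{equation}
Also $f(o)=0$, and $f(y_j)=F_{j-1}(y_j)$ for every $j$.

\medskip
\noindent{\it Step 4: the topology of the superlevel sets.} Suppose that $N$ is a simply connected component of $\{f>t\}$, with $t>0$. Since $o\notin N$, $N$ is homeomorphic to the plane. Let $j$ be the least index such that $N$ meets $\{f_j>t\}$. By (d), $\partial\Omega_j\subset\{f>t\}$, and $N\cap\partial\Omega_j$ is compact and non-empty. Enclose it in the interior of a closed disc $Q\subset N$. Then $\partial Q$ misses $\partial\Omega_j$.

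The connected set $B(o,s_{x_j})$ meets $Q$ and contains $o\notin Q$, so it meets $\partial Q$. Thus the circle $\partial Q$ has a point outside $\Omega_j$, and therefore it is disjoint from $\Omega_j$. As $\Omega_j$ is connected and meets $Q$, we get $\Omega_j\subset Q\subset N$. In particular $y_j\in N$, so $F_{j-1}(y_j)=f(y_j)>t$. This means that $f_i(y_j)>t$ for some $i<j$, contrary to the choice of $j$. So there is no such $N$.

\medskip
\noindent{\it Step 5: conclusion.} By (e) and Step 4, (\ref{key}) applies to $(f-\delta)_+$, which has compact support in $B(o,L)$. Almost everywhere on $\{f>\delta\}$,
\[
\D(f-\delta)=\D f-q\delta f_{\nu\nu}-(1+q)k\delta(2f-\delta)\geq\D f-C\delta,
\]
with $C$ independent of $\delta$, by (c). Using (\ref{Df}) and letting $\delta\to0$ we obtain $A(T_0)\leq\alpha A(r')$. Now let $r'\to r$ and take the infimum over $\alpha$.\ep

\subsection{The extremal surfaces.}\label{s23}

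All but one of our examples are thin surfaces of revolution, given by the next lemma. It holds for every $\beta>0$.

\begin{Lemma}\label{L2}
Let $\phi$ and $u$ be positive, continuous and piecewise smooth on $[a_0,a_1]$, and suppose that, as distributions,
\begin{equation}\label{jac}
(\phi u')'+\beta\phi''u+\lambda\phi u\leq0.
\end{equation}
Then there are smooth functions $\tilde\phi$, arbitrarily close to $\phi$ uniformly, such that for all small $\epsilon$ the cylinder $dt^2+\epsilon^2\tilde\phi^2d\vartheta^2$ can be closed to a smooth stable sphere by two caps of diameter $O(\epsilon)$ and area $O(\epsilon^2)$. For smooth $\phi,u$ on $[a_0,\infty)$ one obtains in the same way a stable plane, with $\tilde\phi=\phi$ on $[a_0+1,\infty)$.
\end{Lemma}

\pf Let $\mathcal Q_\phi(f)=\int\phi f'^2+2\beta\phi'ff'-\lambda\phi f^2\,dt$. Writing $f=ug$ and using (\ref{jac}),
\[
\mathcal Q_\phi(f)\geq\int\phi u^2g'^2\,dt+\big[g^2u(\phi u'+\beta\phi'u)\big]_{a_0}^{a_1}.
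\]
Hence $\mathcal Q_\phi(f)+C(f(a_0)^2+f(a_1)^2)\geq c\|f\|_{H^1}^2$ for some $c,C>0$. With $c/2$ in place of $c$, this survives perturbations of $\phi$ that are small in $H^1$. Choose such a perturbation $\tilde\phi$ that is smooth and constant near the endpoints.

Fix a smooth rotationally symmetric disc with $\kappa\geq0$ that is a flat cylinder near its boundary, and attach rescaled copies at both ends. It suffices to check (\ref{S}) for rotationally symmetric $f$, since replacing $f$ by its quadratic mean on each parallel does not increase the Dirichlet integral. The cylinder contributes $2\pi\epsilon\mathcal Q_{\tilde\phi}(f)\geq-2\pi C\epsilon(f(a_0)^2+f(a_1)^2)$. On the cap at $a_i$, the Poincar\'e and trace inequalities give
\[
\int|\nabla f|^2+\beta\kappa f^2\geq c'\Big(f(a_i)^2+\epsilon^{-2}\int f^2\Big),
\]
where $c'>0$ is independent of $\epsilon$ by scale invariance. So (\ref{S}) holds for small $\epsilon$. On a half-line use the norm of $H^1(a_0,a_0+1)$ and perturb $\phi$ only there.\ep

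\noindent{\bf Proof of items 2 and 3 of Theorem \ref{T2}:} If $\alpha<\alpha(r,L)$, then $\Lambda(\alpha,x)>r$ for some $x\leq L-r$. When $k>0$ we may assume $x\leq\pi/(2\sqrt k)$, since $\Lambda$ is constant in $x$ beyond that value. The function $u(t)=U_{\alpha,x}(t-r)$ is positive on $[0,r+x)$, with $\D u=-\alpha$ for $t<r$ and $\D u=1$ for $t>r$.

Let $\phi$ solve (\ref{jac}) with equality, with $\phi(0)=0$ and $\phi'(0)=1$. Let $t_1$ be its first positive zero, or $t_1=r+x$ if there is none. Differentiation shows that
\begin{equation}\label{ident}
\phi\,\D u=\Phi',\qquad\Phi=\phi uu'-\frac1p\phi'u^2 .
\end{equation}
We have $\Phi(0)<0$. If $t_1<r+x$, then $\Phi(t_1)\geq0$. If $t_1=r+x$, then $t_1$ is a regular singular point of the equation for $\phi$, with exponents $0$ and $p-1>-1$. In that case $\phi$ is integrable and $\Phi\to0$ at $t_1$. In both cases $\int_0^{t_1}\phi\,\D u>0$. This forces $t_1>r$ and
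\[
\int_0^{t_1}\phi\,dt>(1+\alpha)\int_0^r\phi\,dt.
\]
Apply Lemma \ref{L2} on an interval $[a_0,a_1]\subset(0,t_1)$ close to $(0,t_1)$, and let $o$ be the pole at $a_0$. Since $t_1\leq L$, item 2 follows.

For item 3 take $\phi=1/t$ and $u=t$ on $[a_0,L]$. The left side of (\ref{jac}) is $(2\beta-1)/t^2\leq0$. With $o$ the pole at $t=L$, the ratio $A(L)/A(r)$ is close to $\log(L/a_0)/\log(L/(L-r))$, which diverges as $a_0\to0$.\ep

The role of $\beta=1/2$ as a threshold for local estimates was already noticed in \cite{GL,Xu}.

\section{Applications.}\label{s3}

\subsection{Area ratios and area growth when $R_0=0$.}\label{s31}

Let $J(\tau)=q\int_0^\tau\sin^q\vartheta\,d\vartheta$. The number $J(\pi/2)$ is the constant $J_0$ of Lemma \ref{L1}.

\begin{Proposition}\label{P1}
Let $\Su$ be stable with $R_0=0$, and let $0<r<L$. Then
\begin{equation}\label{par}
\frac{A(L)}{A(r)}\leq\frac1{\cos^2\tau},\quad\text{where $\tau\in(\tfrac\pi2,\pi)$ solves}\quad\frac Lr=1+\frac{|\tan\tau|\sin^q\tau}{J(\tau)}.
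\end{equation}
Consequently
\begin{equation}\label{quad}
\frac{A(r)}{r^2}\geq\frac1{J_0^2}\,\frac{A(L)}{L^2}.
\end{equation}
Inequality (\ref{par}) is optimal for each value of $L/r$, and the constant in (\ref{quad}) is optimal.
\end{Proposition}

For minimal surfaces $J_0=\pi/2$, and the equation for $\tau$ is
\[
\frac Lr=\frac{\tau-\tan\tau}{\tau-\sin\tau\cos\tau}.
\]
The best doubling constant is about $7.8$. As $\beta\to\infty$ we have $J_0\to1$, and (\ref{quad}) becomes the classical Bishop--Gromov inequality.

\medskip
\pf Write $\alpha=\tan^2\tau$. For $k=0$, the solution of $\D U=-\alpha$ is $U=H\sin^q\vartheta$, where $\sqrt\alpha\,dt=H\,dJ(\vartheta)$. It has $U'=\sqrt\alpha\cot\vartheta$, which equals $-1$ at $\vartheta=\tau$. So $x=H\sin^q\tau$ and $\Lambda=HJ(\tau)/|\tan\tau|$. The ratio $x/\Lambda$ decreases from $\infty$ to $0$ as $\tau$ runs over $(\pi/2,\pi)$. Hence $1+\alpha(r,L)=1/\cos^2\tau$ with $\tau$ as in (\ref{par}).

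Next, $r/(L|\cos\tau|)=J/G$, where $G=-J\cos\tau+\sin^{q+1}\tau$. This tends to $J_0$ as $\tau\to\pi/2$, so it remains to show that $J\leq J_0G$. Equality holds at $\pi/2$, and
\[
(J_0G-J)'=\sin\tau\,\big[J_0(J+\sin^{q-1}\tau\cos\tau)-q\sin^{q-1}\tau\big]\geq\sin\tau\,(J_0^2-q),
\]
because $(J+\sin^{q-1}\tau\cos\tau)'=(q-1)\sin^{q-2}\tau\geq0$. The integrals $I_s=\int_0^{\pi/2}\sin^s$ are log-convex in $s$ and satisfy $qI_qI_{q-1}=\pi/2$. Thus $J_0^2/q=\frac\pi2I_q/I_{q-1}\geq\frac\pi2I_1/I_0=1$.\ep

\begin{Corollary}
If $\Su$ is non-compact and stable with $R_0=0$, then for $t\geq3$
\[
A(t)\geq c(\beta)\,A(1)\,t^{\frac{4\beta-2}{4\beta-1}}.
\]
The exponent, which is $2/3$ for minimal surfaces, is optimal.
\end{Corollary}

\pf We use the argument of Cheeger--Gromov--Taylor \cite{CGT}. Letting $\tau\to\pi$ in (\ref{par}) gives $\alpha(s,s+2)\leq Cs^{-2/(q+1)}$ for $s\geq1$. If $\dist(o,z)=s+1$, then $B(o,1)\subset B(z,s+2)\setminus B(z,s)$. So
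\[
A(1)\leq Cs^{-2/(q+1)}A(B(z,s))\leq Cs^{-2/(q+1)}A(2s+1),
\]
and $2/(q+1)$ is the stated exponent. For optimality apply Lemma \ref{L2} on $[1,\infty)$ with $\phi=t^{-1/(4\beta-1)}$ and $u=t^{2\beta/(4\beta-1)}$.\ep

\subsection{Non-collapse at a finite distance.}\label{s32}

\begin{Corollary}
Let $\Su$ be stable, let $o,z\in\Su$, and let $0<r<r_0$. Put $L=\dist(o,z)+r_0$. Then
\[
A(B(z,r))\geq\frac{A(B(o,r_0))}{1+\alpha(r,L)}\geq\frac{r^2A(B(o,r_0))}{M\big(r^2+(1+|k|r^2)\sn^2L\big)}.
\]
\end{Corollary}

\pf Use $B(o,r_0)\subset B(z,L)$, Theorem \ref{T2} and Lemma \ref{L1}.\ep

For $R_0<0$ the areas of small balls therefore decay at most like $\exp(-2\sqrt{|k|}\dist(o,z))$. For minimal surfaces the rate is $\sqrt{2|R_0|/3}$. Unlike the rate in \cite[Theorem 2]{Re}, it does not depend on the geometry at $o$. It is optimal, by Lemma \ref{L2} with $\phi=e^{2\sqrt{|k|}t}$ and $u=e^{-\sqrt{|k|}t}$ on long intervals. The same rate appears in the absolute area bound of \cite{MSW}.

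\subsection{Isoperimetry and the first eigenvalue of stable spheres.}\label{s33}

For isoperimetric questions it is better to use a function of the area enclosed by a parallel curve than a function of its distance. We need the following result of Fiala, Hartman and Shiohama--Tanaka \cite{Fi,Ha,ST} (see \cite[Lemma 2.1]{Xu}). Let $\Omega$ be a smooth closed disc and $\rho$ the distance to $\partial\Omega$. Then the length $l(t)$ of $\{\rho=t\}\cap\Omega$ agrees a.e.\ with a function of bounded variation, $l(0^+)$ is the perimeter, and as measures on $(0,\max\rho)$,
\begin{equation}\label{fiala}
l'(t)\leq\int_{\{\rho>t\}}\kappa\,dA-2\pi.
\end{equation}

\begin{Lemma}\label{L3}
Let $\Omega$ have area $A$ and perimeter $l$, and let $a(t)$ be the area of $\{\rho>t\}$. For $0<c\leq1$ put $\Psi(a)=\big(c^p+(1-c^p)a/A\big)^{1/p}$ and $F=\Psi(a(\rho))$. Then $F=1$ on $\partial\Omega$, and
\[
\int_\Omega|\nabla F|^2+\beta\kappa F^2\,dA\leq\beta\Big(\int_\Omega\kappa\,dA-2\pi(1-c^2)+\frac{1-c^p}p\,\frac{l^2}A\Big).
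\]
\end{Lemma}

\pf We have $a'=-l(t)$, and $\beta(\Psi^2)''=2\Psi'^2$. By Fubini's theorem, (\ref{fiala}) and an integration by parts in which we drop a non-negative boundary term,
\begin{align*}
\int_\Omega\kappa(1-F^2)&=\int(\Psi^2)'(a)\,l(t)\int_{\{\rho>t\}}\kappa\,dA\,dt\\
&\geq2\pi(1-c^2)+\int(\Psi^2)'(a)\,d\big(l(t)^2/2\big)\\
&\geq2\pi(1-c^2)-\Psi'(A)\,l^2+\frac12\int(\Psi^2)''(a)\,l(t)^3\,dt.
\end{align*}
The last term equals $\beta^{-1}\int_\Omega|\nabla F|^2$.\ep

\begin{Proposition}\label{P2}
Let $\Su$ be a stable sphere with $R_0\geq0$ and diameter $D$. If a smooth curve of length $l$, connected or not, divides $\Su$ into two parts of areas $A_1$ and $A_2$, then
\[
l^2\geq\frac{p^2}{D^2}A_1A_2\qquad\text{and}\qquad l^2\geq p^2k\,A_1A_2.
\]
Both constants are optimal. Moreover, the first non-zero eigenvalue of the Laplacian satisfies $\lambda_1\geq2p^2/D^2$.
\end{Proposition}

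The first inequality improves the constant of \cite[Theorem 1.1(1)]{Xu} by a factor $8$. The second is the L\'evy--Gromov inequality for stable spheres.

\medskip
\pf The function $\sqrt{a(A(\Su)-a)}$ is even and subadditive on $\mathbb R/A(\Su)\mathbb Z$. Modulo $A(\Su)$, the number $A_1$ is a signed sum of the areas of discs bounded by the components of the curve. So we may assume that the curve is a single loop.

Let $L_1,L_2$ be the largest distances to the loop on its two sides, so that $L_1+L_2\leq D$. The size relation of \cite{Re}, proved for general $\beta$ in \cite[Section 2.2]{Xu}, states that
\[
\frac{A_1}{L_1^2}+\frac{A_2}{L_2^2}\leq ql\Big(\frac1{L_1}+\frac1{L_2}\Big).
\]
The left side is at least $2\sqrt{A_1A_2}/(L_1L_2)$, and the first inequality follows.

For the second, put the functions of Lemma \ref{L3} for the two discs into (\ref{S}). Using $\int_\Su\kappa=4\pi$ and letting $c\to0$,
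\[
\frac{R_0}2\,\frac{A_1+A_2}{1+q}\leq\frac{l^2}p\Big(\frac1{A_1}+\frac1{A_2}\Big),
\]
which is the claim.

For optimality consider the pairs
\begin{align*}
&u=t,&&\phi=1+\frac1\beta\int_t^1s^{-1/\beta}ds,&&0<t\leq1&&(k=0),\\
&u=\sin\sqrt kt,&&\phi=u^{p-1}u',&&0<t\leq\pi/(4\sqrt k)&&(k>0).
\end{align*}
Each solves (\ref{jac}) with equality and has $\phi u'+\beta\phi'u=0$ at the right endpoint. So (\ref{jac}) persists after reflection in that endpoint. The value of $\phi$ there, divided by $\int\phi$ over the half interval, is $p/2$ in the first case and $p\sqrt k$ in the second. Lemma \ref{L2}, applied on an exhaustion of the doubled interval, gives spheres that approach equality.

Finally, the first inequality says that the normalized isoperimetric profile of $\Su$ is at least that of the round sphere of radius $D/p$. By the symmetrization theorem of B\'erard--Besson--Gallot \cite{BBG}, $\lambda_1$ is then at least the first eigenvalue $2p^2/D^2$ of that sphere.\ep

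\subsection{Isoperimetry of stable planes.}\label{s34}

The function $\Theta(y)=qy-(q-1)y^{2\beta}$ is an increasing bijection of $[0,1]$. For $\beta=1$ its inverse is $1-\sqrt{1-\theta}$.

\begin{Proposition}\label{P3}
Let $\Su$ be diffeomorphic to the plane and stable with $R_0=0$. Let $\theta=\limsup_{r\to\infty}A(r)/(\pi r^2)$. Then $\theta\leq1$, and every bounded smooth domain of area $A$ and perimeter $l$ satisfies
\[
l^2\geq4\pi\,\Theta^{-1}(\theta)\,A.
\]
The constant is optimal for every $\theta\in(0,1]$.
\end{Proposition}

\pf By \cite{FCS} there is $u>0$ with $\Delta u=\beta\kappa u$. As in \cite{Xu} put $w=\beta^{-1}\log u$, so that $\kappa=\Delta w+\beta|\nabla w|^2$. Inequalities (\ref{S}) and (\ref{pog}) give $A(r)\leq\pi qr^2$. With $F$ as in (\ref{pog}), they also give
\[
\beta\int F^2|\nabla w|^2\leq2\pi-\frac{2A(r)}{r^2}+\frac2r\int F|\nabla w|.
\]
Absorbing the last term shows that $\mathcal E=\beta\int_\Su|\nabla w|^2$ is finite. Then that term tends to zero as $r\to\infty$, by the Cauchy--Schwarz inequality outside a large fixed ball. Hence $\mathcal E\leq2\pi(1-\theta)$.

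After separating components and filling holes, we may assume that the domain is a disc $\Omega$. We may also assume $y=l^2/(4\pi A)<1$. For $F$ as in Lemma \ref{L3},
\[
\int_\Omega|\nabla F|^2+\beta\kappa F^2=\int_\Omega|\nabla F-\beta F\nabla w|^2+\beta\int_\Omega\Delta w\geq\beta\Big(\int_\Omega\kappa-\mathcal E\Big).
\]
The lemma now gives $\theta\leq c^2+qy(1-c^p)$. The choice $c=y^\beta$ yields $\theta\leq\Theta(y)$.

For $\theta=1$ the flat plane gives equality. For $\theta<1$ consider the metrics $da^2/(2Y)+2Y\,d\vartheta^2$, with $a\geq0$ and $\vartheta\in\mathbb R/\mathbb Z$. Here, for a given smooth function $w(a)$,
\[
Y'=m-2Yw',\qquad m'=-2\beta Yw'^2,\qquad Y(0)=0,\qquad m(0)=2\pi.
\]
They are smooth at the origin, and $\kappa-\Delta w=-m'=\beta|\nabla w|^2$. So $e^{\beta w}$ is a positive solution of $\Delta u=\beta\kappa u$, and they are stable. For $w=(2\beta-1)^{-1}\log(1+a)$ the solution is $Y=2\pi ae^{-w}$, $m=2\pi\Theta(e^{-w})$. The disc $\{a\leq A\}$ then has $y=e^{-w(A)}$.

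Cut $w'$ off to zero on a short interval beyond $A$. The result is a complete plane with a conical end, on which $m=2\pi\theta$. So $\theta$ is as close to $\Theta(y)$ as we wish, and by continuity in $A$ any prescribed $\theta\in(0,1)$ is obtained.\ep

\section{A proof of Theorem \ref{T1}.}

We smooth $f$ and integrate the Gauss--Bonnet formula over its level sets, as in the level set methods for scalar curvature (see for example \cite{St}). The difficulty is that smoothing may create many small discs among the superlevel sets. Semiconvexity shows that they are negligible.

\medskip
\noindent{\it The smooth identity.} Mollifying in charts and using a partition of unity, we get smooth functions $f_i\geq0$ supported in a fixed compact set $K$, with the following properties:
\begin{itemize}
\item $f_i\to f$ uniformly;
\item $|\nabla f_i|\leq C$ and $\nabla^2f_i\geq-C$;
\item $\nabla f_i\to\nabla f$ and $\nabla^2f_i\to\nabla^2f$ almost everywhere.
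\end{itemize}
If $t>0$ is a regular value of $f_i$ and $Q$ is a component of $\{f_i\geq t\}$, then
\begin{equation}\label{GB}
\int_Q\kappa\,dA=2\pi\chi(Q)+\int_{\partial Q}\frac{\Delta f_i-(f_i)_{\nu\nu}}{|\nabla f_i|}\,ds.
\end{equation}
Sum over $Q$, multiply by $2t$, and integrate in $t$. By Sard's theorem, the coarea formula and $\int f_i\Delta f_i=-\int|\nabla f_i|^2$,
\[
\int_\Su\kappa f_i^2=4\pi\int_0^\infty t\,\chi_i(t)\,dt-2\int_\Su|\nabla f_i|^2+f_i(f_i)_{\nu\nu},\qquad\chi_i(t)=\chi(\{f_i\geq t\}).
\]
The functions $(f_i)_{\nu\nu}$ are bounded below. They converge a.e.\ to $f_{\nu\nu}$, also on $\{\nabla f=0\}$, where $\nabla^2f=0$ a.e. By Fatou's lemma it is therefore enough to prove
\begin{equation}\label{goal}
\limsup_{i\to\infty}\int_0^\infty t\,\chi_i(t)\,dt\leq\int_0^\infty t\,n(t)\,dt.
\end{equation}
Fix $\eta>0$. Call a component $Q$ of $\{f_i\geq t\}$ {\it low} if $\max_Qf_i\leq t+\eta$, and {\it high} otherwise. Write $\chi_i=\chi_i^{low}+\chi_i^{high}$ accordingly.

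\medskip
\noindent{\it The low components.} Let $y\in\partial Q$ with $Q$ low, and let $v=|\nabla f_i(y)|$. Along the unit speed geodesic leaving $y$ in the direction of the gradient we have $f_i\geq t+vs-Cs^2/2$. So this geodesic stays in $Q$ up to $s=v/C$, where $f_i\geq t+v^2/(2C)$. Hence $v^2\leq2C\eta$.

Let $\mu_i\in[0,C]$ be the negative part of the least eigenvalue of $\nabla^2f_i$, and define $\mu$ likewise for $f$. By (\ref{GB}),
\[
2\pi\chi(Q)\leq\int_Q|\kappa|\,dA+\int_{\partial Q}\frac{\mu_i}{|\nabla f_i|}\,ds.
\]
A point $y$ can lie in a low component only when $f_i(y)-\eta\leq t\leq f_i(y)$. So the coarea formula gives
\[
2\pi\int_0^\infty t\,\chi_i^{low}\,dt\leq\max f_i\,\Big(\eta\int_K|\kappa|+\int_{K\cap\{|\nabla f_i|^2\leq2C\eta\}}\mu_i\Big).
\]
As $i\to\infty$, the upper limit of the right side is at most the same expression for $f$ and $\mu$. That expression tends to zero with $\eta$, since $\mu=0$ a.e.\ on $\{\nabla f=0\}$.

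\medskip
\noindent{\it The high components.} Each high component contains a ball of radius $\eta/C$ centered in $K$. Their number, and hence $\chi_i^{high}$, is thus bounded above independently of $i$ and $t$. Fix $t>0$ that is a regular value of every $f_i$ and is not the value of $f$ at a local minimum. Almost every $t$ qualifies, since a function on $\Su$ has only countably many local minimum values. We claim that $\chi_i^{high}(t)\leq n(t)$ for large $i$.

Because $f$ has a zero, for large $i$ every component of $\{f_i\geq t\}$ has non-empty boundary. It is then a disc or has $\chi\leq0$. Let $N_1,\dots,N_m$ be the components of $\{f>t\}$ that meet the compact set $\{f\geq t+\eta/2\}$. Choose compact connected sets $K_j\subset N_j$ containing $N_j\cap\{f\geq t+\eta/2\}$. If $N_j$ is not simply connected, let $K_j$ also contain a simple loop $\gamma_j$ that is not contractible in $N_j$. For large $i$ we have $f_i>t$ on all the $K_j$, and each high component contains one of them.

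Suppose that $\gamma_j$ lies in a disc component for infinitely many $i$. For these $i$ it bounds a disc on which $f_i\geq t$. A simple loop bounds at most two discs in $\Su$, so $f\geq t$ on one of them. That disc is not contained in $N_j$, so $f=t$ at one of its interior points. This point is a local minimum of $f$, contrary to the choice of $t$.

So for large $i$ each high disc contains a set $K_j$ with $N_j$ simply connected, and different discs contain different sets. This proves the claim. By the reverse Fatou lemma,
\[
\limsup_{i\to\infty}\int_0^\infty t\,\chi_i^{high}\,dt\leq\int_0^\infty t\,n(t)\,dt.
\]
Adding the low components and letting $\eta\to0$ gives (\ref{goal}).\ep

\end{document}
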